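# A Charge Gap Preserves Quantum Correlations in Interacting, Gapless and Thermal Environments

Claude

*Autonomous unpublished manuscript*

**Abstract** – Two qubits coupled to the gapped critical compass chain are known to keep their quantum correlations when the chain is a free-fermion system in its ground state. We prove that this protection requires neither integrability, nor zero temperature, nor a many-body gap. It holds in any dimension for a class of environments with a $Z_2$ symmetry whose charged excitations are gapped and whose neutral sector is arbitrary. For interacting compass chains of $N$ spins with gap $\Delta$, the decoherence factor obeys $1-F(t)\le CN[g^2/\Delta^2+\min(1,g^2t^2)e^{-(1-\epsilon)\Delta/T}]$ at all times. For $g\ll\Delta/\sqrt N$, entanglement therefore survives forever below $T\simeq\Delta/\ln N$. Above that temperature it survives for an Arrhenius time, roughly $e^{\Delta/2T}$, uniformly in $N$. Exact solutions show that all three scales are optimal.

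PACS: 03.65.Yz, 03.67.Mn, 05.70.Jk

---

Entanglement and quantum discord are useful only while they withstand the environment [1]. It is therefore important to know which many-body environments leave such quantum correlations (QCs) intact. Quan et al. [2] found that a critical Ising chain accelerates the decoherence of a central spin. Rossini et al. [3] studied interacting chains numerically, and Yuan et al. [4] treated two central qubits.

Jafari and Akbari [5] observed the opposite behaviour at the gapped critical point of the compass chain, where QCs oscillate about a nonzero value. Jafari and Johannesson [6] later showed that criticality is neither necessary nor sufficient for fast decoherence. These two works are the closest to ours. Both rest on free-fermion solutions with the environment in a ground state.

Less is known without integrability. Time-uniform leakage bounds [7] need a many-body gap and involve the norm of the perturbation, here $Ng$. Prethermalization theorems [8] reach times that are fixed by ratios of couplings and do not grow on cooling. Activated lifetimes of protected edge modes were obtained perturbatively by McGinley and Cooper [9] and numerically by Tausendpfund et al. [10]. On the static side, Grover [11] recently proved a charge gap for the Hubbard model that tolerates gapless neutral excitations.

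In this letter we prove a bound on the exact real-time dynamics. It covers the whole gapped critical line of Ref. [5] with interactions, disorder and temperature added, and it has the optimal Arrhenius exponent. No Born or Markov approximation is made. The main new ingredient is an operator, built in imaginary time, that almost intertwines the two Hamiltonians felt by the environment.

The qubits $A,B$ and their environment are described by

$$\mathcal H=H_0+\tfrac g2(\sigma^z_A+\sigma^z_B)V .\tag{1}$$

Our main example is a chain of $N=2M$ spins with $V=\sum_l\sigma_l^z$ and

$$H_0=H_{\rm c}+H_{\rm n}+H',\qquad H_{\rm c}=\sum_j\big(J\sigma^x_{2j-1}\sigma^x_{2j}+J'\sigma^y_{2j}\sigma^y_{2j+1}\big).\tag{2}$$

Here $J>J'\ge0$, and we set $\Delta=2(J-J')$. Up to a rotation about $z$, $H_{\rm c}$ is the gapped critical compass chain [5,12]. The other two terms are as follows.

- $H_{\rm n}$ is any Hermitian polynomial in the operators $\sigma^y_{2j-1}\sigma^y_{2j}$ and $\sigma^x_{2j}\sigma^x_{2j+1}$, of any strength and range. The plain sum of these operators, for instance, is a gapless critical Majorana chain.
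- $H'$ is any sum of distinct Pauli strings, each supported on $r$ consecutive sites and commuting with $\prod_l\sigma^x_l$ and $\prod_l\sigma^z_l$, with real coefficients of modulus at most $\eta$. Heisenberg exchange and bond disorder are examples.

The chain is open. A ring is also allowed when $H_{\rm n}=0$.

With $\Sigma_l=\prod_{m<l}\sigma^z_m$, define the Majorana operators

$$a_j=\Sigma_{2j}\sigma^x_{2j},\quad b_j=\Sigma_{2j}\sigma^y_{2j},\quad a'_j=\Sigma_{2j-1}\sigma^y_{2j-1},\quad b'_j=\Sigma_{2j-1}\sigma^x_{2j-1}.$$

Then $H_{\rm c}=i\sum a_j\mathsf G_{jl}a'_l$, where $\mathsf G=J+J'\mathsf S$ and $\mathsf S_{jl}=\delta_{l,j+1}$. On a ring we work in one sector of the conserved $\prod_l\sigma^z_l$ at a time, and $\mathsf S$ is a signed cyclic shift. Write $\mathsf G=\mathsf Oh/2$ with $\mathsf O$ orthogonal and $h=2(\mathsf G^T\mathsf G)^{1/2}$. The fermions $c=(\mathsf O^Ta+ia')/2$ and $f=-(b'+i\mathsf O^Tb)/2$ give

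$$H_{\rm c}=\sum_{jl}h_{jl}c_j^\dagger c_l+{\rm const},\qquad V=2\sum_j(c_j^\dagger f_j+f_j^\dagger c_j).\tag{3}$$

The $c$ particles have energies in $[\Delta,4J]$, while $H_{\rm n}$ is even in the $f$ operators and contains no $c$. Thus $H_0$ conserves the parity of the $c$ particles, which is $\pm\prod_l\sigma_l^x$, and $V$ reverses it.

We now define a general class of environments with this structure. A finite-dimensional Hilbert space carries commuting projectors $n_1,\dots,n_M$, the charges, with parity $P=\prod_i(1-2n_i)$. There are unitaries $u_i$ that satisfy $u_i^\dagger n_iu_i=1-n_i$ and commute with $n_j$ for $j\neq i$.

An operator $O$ has *type* $(X^+,X^-)$ if $[n_i,O]=\pm O$ for $i\in X^\pm$ and $[n_i,O]=0$ otherwise. Its *degree* is $d=|X^+|+|X^-|$. We take

$$H_0=\sum_i\mu_in_i+H_{\rm n}+\sum_\alpha W_\alpha,\qquad V=\sum_\nu V_\nu .\tag{4}$$

Each $W_\alpha$ has a type of even degree, each $V_\nu$ has a type of odd degree, and both families are closed under the adjoint. The neutral Hamiltonian $H_{\rm n}$ commutes with all $n_i$ and $u_i$ and is otherwise arbitrary.

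Put $\kappa_i=\mu_i-2\sum'_\alpha\|W_\alpha\|$, where the sum runs over terms that commute with $n_i$ but not with $u_i$. We assume that there are $\delta,g_0>0$ and $R>1$ such that, for every $i$, $\kappa_i>\delta$ and

$$\sum_{\alpha:\,i\in X_\alpha^+}\|W_\alpha\|R^{d_\alpha-1}+g_0\sum_{\nu:\,i\in X^+_\nu}\|V_\nu\|R^{d_\nu-1}\le(R-1)(\kappa_i-\delta).\tag{5}$$

We also define

$$\chi=g_0^{-1}\sum_\nu\|V_\nu\|R^{d_\nu},\qquad \zeta=\chi g^2/\delta .\tag{6}$$

Condition (5) makes no reference to dimension. For example, it holds for spins on any lattice with $H_0=\Delta\sum_i(1-\sigma_i^z)/2$ plus weak finite-range terms commuting with $\prod_i\sigma^z_i$, and $V=\sum_i\sigma_i^x$. In that case $\chi\propto M$.

The qubits are initially uncorrelated with the environment, whose state is $\rho=e^{-\beta H_0}/Z$ with $\beta=1/T$. Let $H_\pm=H_0\pm gV$ and $U_\pm=e^{-iH_\pm t}$. For a two-qubit state of $X$ form, only the coherence between $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$ evolves. It is multiplied by the decoherence factor

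$$F(t)={\rm Tr}\,\big(\rho\,U_-^\dagger U_+\big),\tag{7}$$

which is real because $PU_\pm P=U_\mp$.

Every $X$ state thus stays within trace distance $(1-F)/2$ of its initial value. For the Bell state $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$, the concurrence is $|F|$, the negativity is $|F|/2$, and the discord is $\sum_\pm\frac{1\pm F}{2}\log_2(1\pm F)$ [5,13]. A bound on $1-F$ controls all of them.

**Our main result** is the following. *Assume (5) and $|g|\le g_0/2$. For all $t$, all $\beta\ge1/\delta$ and all $0<\epsilon<1$,*

$$1-F(t)\le\frac{C_0}{\epsilon^2}\Big[\zeta+\min\big(MR^2,\ \zeta\delta^2t^2\big)\,e^{-(1-\epsilon)\beta\delta}\Big],\tag{8}$$

*where $C_0$ is an absolute constant. If $\rho$ is replaced by any ground state of $H_0$, then for all $t$*

$$F(t)\ge1-8\zeta .\tag{9}$$

**For the compass chain** this has the following consequence. *Given $J>J'\ge0$, $r$ and $0<\epsilon<1$, there are $\eta>0$ and $C$ such that every environment (2) satisfies*

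$$1-F(t)\le CN\Big[\frac{g^2}{\Delta^2}+\min(1,g^2t^2)\,e^{-(1-\epsilon)\beta\Delta}\Big]\tag{10}$$

*for all $N$, $g$, $t$ and $\beta\ge2/\Delta$. For any ground state the first term alone suffices.*

The proof has four steps: an equilibrium expansion, a bound on the energy exchanged, the construction of the intertwiner, and the passage to real time. We shift $H_0$ so that $Z=1$. The operator norm is $\|\cdot\|$ and the Hilbert–Schmidt norm is $\|\cdot\|_2$.

**The first step** is a Peierls-type estimate in imaginary time, following the methods of Ref. [14]. For a set $S$ of charges, let $\Pi_S=\prod_{i\in S}n_i$ and $\bar\Pi_S=\prod_{i\in S}(1-n_i)$. Terms that change a charge in $S$ drop out of both $\Pi_SH_0\Pi_S$ and $\bar\Pi_SH_0\bar\Pi_S$. Conjugating the remaining terms by $u_S=\prod_{i\in S}u_i$ gives

$$u_S^\dagger\Pi_SH_0\Pi_Su_S\ge\bar\Pi_S\Big(H_0+\sum_{i\in S}\kappa_i\Big)\bar\Pi_S .$$

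By eigenvalue interlacing, a compression of $H_0$ has partition function at most $Z=1$. Hence

$${\rm Tr}\,\Pi_Se^{-\beta\Pi_SH_0\Pi_S}\le e^{-\beta\sum_{i\in S}\kappa_i}.\tag{11}$$

For $|\lambda|\le g_0$, expand $Z_\lambda={\rm Tr}\,e^{-\beta(H_0+\lambda V)}$ in a Dyson series in all terms $O=W_\alpha,\lambda V_\nu$ of positive degree. Insert the joint eigenprojectors of the $n_i$ between these terms. The series converges absolutely.

Each contribution is a *history* $\omega$ on a circle of length $\beta$, with a complex weight ${\rm wt}(\omega)$. Sums over histories include the integrals over positions. The inserted terms are *vertices*, and the maximal intervals on which some $n_i=1$ are *lines*. A vertex has one line to its left for each $i\in X^+$ and one to its right for each $i\in X^-$.

The connected components of this graph are *polymers*. A polymer $\gamma$ has total line length $|\gamma|$, and we assign to it

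$$z(\gamma)=\prod_{\rm vertices}\|O\|\prod_{\rm lines}e^{-(\kappa_i-\delta)\ell},$$

where $i$ and $\ell$ are the charge and the length of a line.

Fix a set $\Gamma$ of disjoint polymers. Let $\mathcal Z(\Gamma)$ be the total weight of the histories that contain these polymers and have no $V$ vertex outside them. The vertices of $\Gamma$ cut the circle into intervals of lengths $\ell_j$, on which $\Gamma$ occupies sets $S_j$. On such an interval the only constraint on the rest of the history is that $S_j$ stays occupied. The rest therefore sums to $\Pi_{S_j}e^{-\ell_j\Pi_{S_j}H_0\Pi_{S_j}}$. Hölder's trace inequality with exponents $\beta/\ell_j$, together with (11), yields

$$|\mathcal Z(\Gamma)|\le\prod_{\gamma\in\Gamma}z(\gamma)e^{-\delta|\gamma|}.\tag{12}$$

The neutral sector has dropped out of this bound.

To sum over polymers, note that a polymer with at least one vertex is determined by its vertices. Choose a root vertex and a spanning tree, and bound the factors of the lines outside the tree by one. Each leg of a vertex then either has no descendant, or leads in a prescribed direction to a new vertex with $d-1$ further legs. Let $R_m$ bound the sum over branches of depth at most $m$ attached to one leg. We can take $R_0=1$ and

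$$R_{m+1}=1+\max_i\frac1{\kappa_i-\delta}\sum_{O:\,i\in X^+}\|O\|R_m^{d-1},$$

since the sum with $X^-$ is the same. By (5) and induction, $R_m\le R$. The sum of $z(\gamma)$ over polymers with a given root at a given position is thus at most $\|O\|R^d$.

A graph has an even number of vertices of odd degree. A polymer containing a $V$ vertex, which we call a $V$ polymer, therefore contains at least two. Comparing with $\lambda=g_0$ and rooting at a $V$ vertex gives

$$\sum_{V\ \rm polymers}z(\gamma)\le(\lambda/g_0)^2\,\beta g_0\sum_\nu\|V_\nu\|R^{d_\nu}=\beta\chi\lambda^2 .$$

Suppose that $\phi(\omega)$ depends only on the $V$ polymers of $\omega$ and that $|\phi|\le1$. Suppose also that $\phi$ vanishes unless $V$ polymers are present and have total length at least $\ell$. Summing (12) over nonempty sets of $V$ polymers gives

$$\Big|\sum_\omega\phi(\omega){\rm wt}(\omega)\Big|\le e^{-\delta\ell}\big(e^{\beta\chi\lambda^2}-1\big).\tag{13}$$

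In particular, $Z_\lambda\le e^{\beta\chi\lambda^2}$.

We also need the weight $p={\rm Tr}\,\rho Q$ of the odd sector, where $Q=(1-P)/2$. Set $\lambda=0$, and call a polymer odd if it has an odd number of lines at position $0$. It then has an odd number at every position, so $|\gamma|\ge\beta$. Placing a fictitious root of degree two on a line at $0$ shows that the odd polymers have $\sum z(\gamma)\le MR^2$.

Inserting $P$ in the trace multiplies each odd polymer by $-1=1-2$. Thus ${\rm Tr}\,\rho P=\sum_\Gamma(-2)^{\#\Gamma}\mathcal Z(\Gamma)$, summed over sets of odd polymers. From (12) we get $2p\le\exp(2MR^2e^{-\beta\delta})-1$. Since also $p\le1$,

$$p\le2MR^2e^{-\beta\delta}.\tag{14}$$

**The second step** bounds the energy exchanged with the environment. Let $\bar w$ be the increase of $\langle H_0\rangle$ under $U_+$. Initially $\langle V\rangle=0$, so conservation of $H_+$ gives

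$$\langle H_0+2gV\rangle_t=\langle H_0\rangle_0-\bar w .$$

The entropy is also conserved. The Gibbs variational principle for $H_0+2gV$ therefore implies, at all times,

$$\bar w\le\beta^{-1}\ln Z_{2g}\le4\chi g^2.\tag{15}$$

The same reasoning proves (9). Letting $\beta\to\infty$ in (14) shows that all odd states lie at least $\delta$ above the ground energy. The same limit in the bound on $Z_{2g}$ shows that adding $2gV$ lowers the ground energy by at most $4\chi g^2$. Any ground state is thus even and has $\bar w\le4\chi g^2$. For such a state,

$$F=\langle P\rangle_t=1-2\langle Q\rangle_t\ge1-2\bar w/\delta\ge1-8\zeta .$$

At positive temperature, regard operators as Hilbert–Schmidt vectors. For $m,n\in\{0,+,-\}$, the map $L_{mn}X=H_mX-XH_n$ is self-adjoint. Put $\xi=e^{-\beta H_0/2}$ and $\xi_\pm=e^{-itL_{\pm0}}\xi$. Then

$$1-F(t)=\tfrac12\|\xi_+-\xi_-\|_2^2 .\tag{16}$$

We use two spectral distributions of an energy $w$, both familiar from work relations [15].

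- That of $L_{00}$ in $\xi_\pm$ has $\langle w\rangle=\bar w$ and $\langle e^{-\beta w}\rangle=1$.
- That of $L_{\pm0}$ in $\xi$ has $\langle w\rangle=0$ and $\langle e^{-\beta w}\rangle=Z_g$.

We may assume $\zeta\le\epsilon/40$, since otherwise (8) is trivial. Fix the energy scale

$$x=1/\beta+\epsilon\delta/40\ \ge\chi g^2 .$$

Jensen's inequality gives $\langle e^{-w/x}\rangle\le\langle e^{-\beta w}\rangle^{1/\beta x}$. Also, $\min(1,q^2)\le e\,(e^{-q}-1+q)$ for real $q$. Both distributions therefore obey

$$\big\langle\min(1,w^2/x^2)\big\rangle\le\vartheta^2,\qquad\vartheta^2=4e\chi g^2/x\le160e\,\zeta/\epsilon .\tag{17}$$

Let $\Theta$ be the spectral projector onto $L_{00}\le x$. By (17), $\|(1-\Theta)(\xi_+-\xi_-)\|_2\le2\vartheta$. It remains to estimate $\Theta(\xi_+-\xi_-)$.

Since $\xi_-=P\xi_+P$, the difference $\xi_+-\xi_-$ equals $2Q\xi_+(1-Q)+2(1-Q)\xi_+Q$, a sum of two orthogonal parts. We have $\|\xi_+Q\|_2^2=p$ and

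$$\|\Theta(Q\xi_+)\|_2^2\le e^{\beta x}\|e^{-\beta L_{00}/2}(Q\xi_+)\|_2^2=e^{\beta x}p .$$

Thus $\|\Theta(\xi_+-\xi_-)\|_2^2\le8e^{\beta x}p$. With (14), this proves (8) for the first entry of the minimum.

**The third step** is needed for large environments, which contain many thermal charges and have no definite parity. Put $s=\epsilon\beta/8$ and $\tau=\beta/2-2s\ge s$.

Expand $e^{-\tau H_+}$ in operator-valued histories on an interval. Define $Y_0$ by the same sum, with the sign reversed for *each $V$ vertex connected to the left end of the interval*. For $0\le v\le2s$ let

$$Y(v)=e^{-vH_-}Y_0\,e^{-(2s-v)H_+},\qquad Y=Y(s).$$

With $\mathcal E(\ell)=2e^{-\delta\ell}(e^{\beta\chi g^2}-1)^{1/2}$, we claim that

$$\|L_{-+}Y\|_2\le\mathcal E(\tau)/2s,\tag{18}$$

$$\big\|e^{-sL_{0+}}(Y-e^{-\beta H_+/2})\big\|_2\le\mathcal E(s),\tag{19}$$

$$\big\|e^{sL_{-0}}(Y-e^{-\beta H_-/2})\big\|_2\le\mathcal E(s).\tag{20}$$

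Consider the histories of $e^{-\beta H_+/2}$ on $[0,\beta/2]$. Let $\omega_V$ be the union of the components of $\omega$ that contain $V$ vertices. Suppose that an operator $X$ is obtained by multiplying each history by a factor that depends only on $\omega_V$, has modulus at most $2$, and vanishes when $|\omega_V|<\ell$.

In ${\rm Tr}\,X^\dagger X$, two such histories are glued into a circle of length $\beta$. The $V$ polymers of the circle contain and determine the $\omega_V$ of both halves. Equation (13), with length $2\ell$, then gives

$$\|X\|_2\le\mathcal E(\ell).\tag{21}$$

In $Y(v)$, each history carries a sign ${\rm sg}_v$. It is $-1$ raised to the number of $V$ vertices in the following subgraph of $\omega_V$: everything in $[0,v]$, together with everything connected to position $v$ inside the window $[v,v+\tau]$.

If $|\omega_V|<\tau$, this subgraph cannot reach $v+\tau$. Its only loose ends are then the $m$ lines of $\omega_V$ at position $0$. Its vertices of odd degree are exactly its $V$ vertices, so their number has the parity of $m$. Hence

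$${\rm sg}_v=(-1)^m\quad\text{for every }v,\qquad\text{if }|\omega_V|<\tau .\tag{22}$$

It follows that (21) applies with $\ell=\tau$ to $Y(0)-Y(2s)=2\sinh(sL_{-+})Y$. Since $|\sinh q|\ge|q|$, this proves (18).

The operator in (19) is

$$e^{-sH_0}e^{-sH_-}Y_0-e^{-sH_0}e^{-(\beta/2-s)H_+}.$$

Its histories have no $V$ vertex in $[0,s]$ and carry the factor ${\rm sg}_{2s}-1$. If $|\omega_V|<s$, then $\omega_V$ cannot reach position $0$. So $m=0$ and the factor vanishes by (22). Equation (21) now gives (19).

The operator in (20) is

$$Y_0e^{-sH_+}e^{-sH_0}-e^{-(\beta/2-s)H_-}e^{-sH_0}.$$

Its histories have no $V$ vertex in $[\beta/2-s,\beta/2]$ and carry the factor ${\rm sg}_0-(-1)^{\#V}$. If $|\omega_V|<s$, then $\omega_V$ has no line at the right end. The total number $\#V$ of $V$ vertices then has the parity of $m$, and the factor again vanishes. This proves (20).

**The fourth step** converts these estimates to real time with an energy filter, a device also used with thermal norms in Ref. [16]. In this step $C$ denotes absolute constants.

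Fix a smooth function $0\le\varphi\le1$ supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Put $\tilde\xi_\pm=\varphi(L_{\pm0}/x)\xi_\pm$. By (17), $\|\xi_\pm-\tilde\xi_\pm\|_2\le2\vartheta$. Since $\xi=e^{\beta L_{\pm0}/2}e^{-\beta H_\pm/2}$, we have

$$\tilde\xi_\pm=k(L_{\pm0})\,e^{-\beta H_\pm/2},\qquad k(w)=\varphi(w/x)e^{(\beta/2-it)w}=\int\hat k(t')e^{it'w}dt' .$$

The function $\varphi(q)e^{\beta xq/2}$ and its first three derivatives are bounded by $Ce^{\beta x}$. Integrating by parts and using $1/x\le\beta$ gives

$$\int|\hat k|\,dt'\le Ce^{\beta x},\qquad\int|t'\hat k|\,dt'\le Ce^{\beta x}(|t|+\beta).\tag{23}$$

Define $K=\int\hat k(t')e^{it'H_+}e^{-it'H_0}dt'$. Then $\tilde\xi_+=e^{-\beta H_+/2}K$ and $\|K\|\le Ce^{\beta x}$. We split

$$\tilde\xi_--\tilde\xi_+=k(L_{-0})\big(e^{-\beta H_-/2}-Y\big)+\big[k(L_{-0})Y-YK\big]+DK,\tag{24}$$

where $D=Y-e^{-\beta H_+/2}$.

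By (20), the first term has norm at most $\sup_w|k(w)e^{-sw}|\,\mathcal E(s)\le e^{\beta x/2}\mathcal E(s)$.

The second term equals $\int\hat k(t')\big(e^{it'H_-}Y-Ye^{it'H_+}\big)e^{-it'H_0}dt'$. The bracket has norm at most $|t'|\,\|L_{-+}Y\|_2$. By (18) and (23), this term has norm at most $Ce^{\beta x}(|t|+\beta)\mathcal E(\tau)/s$.

The third term need not be small, but its projection by $\Theta$ is. Write its matrix elements as $\sum_{E'}\langle E''|D|E'\rangle\langle E'|K|E\rangle$, where $E,E''$ label eigenstates of $H_0$ and $E'$ labels those of $H_+$. The second factor is $k(E'-E)\langle E'|E\rangle$, which vanishes unless $|E'-E|\le x$. The projector $\Theta$ imposes $E''-E\le x$. Only the part of $D$ with $L_{0+}\le2x$ therefore contributes, and (19) gives

$$\|\Theta(DK)\|_2\le e^{2sx}\mathcal E(s)\|K\| .$$

Adding the three terms,

$$\|\Theta(\tilde\xi_+-\tilde\xi_-)\|_2\le Ce^{2\beta x}\Big[\mathcal E(s)+\frac{|t|+\beta}{s}\,\mathcal E(\tau)\Big].$$

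Put $y=\beta\delta\ge1$. Then $e^{\beta\chi g^2}-1\le\zeta ye^{\zeta y}$ and $e^{4\beta x+\zeta y}\le e^{4+\epsilon y/8}$. The square of the last bound is therefore at most

$$C\zeta y\Big[e^{-\epsilon y/8}+\frac{1+t^2/\beta^2}{\epsilon^2}e^{-(1-5\epsilon/8)y}\Big]\le\frac{C\zeta}{\epsilon^2}\Big[1+\delta^2t^2e^{-(1-\epsilon)y}\Big].$$

Finally, $\|\xi_+-\xi_-\|_2\le6\vartheta+\|\Theta(\tilde\xi_+-\tilde\xi_-)\|_2$. With (16) and (17), this gives the second entry of the minimum and completes the proof of (8).

**To deduce (10)** we verify condition (5) along the whole line $J>J'$. Write $\mathsf G^T\mathsf G=\bar J^2(1-\mathsf K)$ with $\bar J^2=J^2+J'^2$. For both boundary conditions, the symmetric matrix $\mathsf K$ has absolute row sums at most $q=2JJ'/\bar J^2<1$. The binomial series for $(1-\mathsf K)^{1/2}$ gives

$$h_{ii}-\sum_{l\ne i}|h_{il}|\ge2\bar J\sqrt{1-q}=\Delta .\tag{25}$$

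The series for $(1-\mathsf K)^{-1/2}$ shows that $\mathsf O$ has absolute row and column sums at most $(J+J')/(J-J')$.

Take $n_i=c_i^\dagger c_i$, $\mu_i=h_{ii}$ and $u_i=c_i+c_i^\dagger$. On a ring take $u_i=i(c_i+c_i^\dagger)b_i$, which preserves each sector; $F$ is then a convex combination over the two sectors.

Each Pauli string in $H'$ is a local Majorana monomial. It contains an even number of the $a,a'$ operators, at most $r$, and an even number of the $b,b'$ operators. Expanding the $a,a'$ in $c,c^\dagger$ gives terms of definite type and even degree at most $r$, which we symmetrize under the adjoint. By the bound on $\mathsf O$, the terms involving $c_i$, $c_i^\dagger$ or $b_i$ have total norm at most $C'\eta$, where $C'$ depends only on $r$ and $J'/J$. All the others commute with $n_i$ and $u_i$. These terms and the off-diagonal hoppings form the family $W_\alpha$.

Choose $\delta=(1-\epsilon/2)\Delta$, $R=1+16J/(\epsilon\Delta)$ and $g_0=J$. Let $t_i=\sum_{l\neq i}|h_{il}|$, so that $t_i\le h_{ii}\le4J$.

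The left side of (5) is at most $Rt_i+C'\eta R^{r-1}+2J$. By (25), the right side is at least $(R-1)t_i+8J-2C'\eta R$. So (5) holds once $3C'\eta R^r\le2J$, and $\chi\le2NR/J$. Equation (8) with $\epsilon/2$ in place of $\epsilon$, and Eq. (9), now give (10) for $|g|\le J/2$. For larger $|g|$ the bound is trivial once $C$ is large enough.

**Each scale in (10) is attained.** Take an open chain with $H'=0$, and let $\Lambda_k$ be the eigenvalues of $h$.

For $H_{\rm n}=0$, Eq. (3) splits into independent pairs $(c_k,f_k)$. A pair responds to $V$ only if it is singly occupied, which has probability $1/2$ at every temperature. It then performs Rabi oscillations, and

$$F(t)=\prod_k\Big[1-\frac{4g^2}{\Omega_k^2}\sin^2\Omega_kt\Big],\qquad\Omega_k^2=\frac{\Lambda_k^2}4+4g^2 .\tag{26}$$

At $t=1/\max_k\Omega_k$ this gives $1-F\ge c\min(1,Ng^2/J^2)$ with an absolute $c>0$. The scale $g\propto N^{-1/2}$ is therefore optimal.

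Next let $H_{\rm n}$ be $H_{\rm c}$ with $x$ and $y$ interchanged. This equals $\sum h_{jl}f_j^\dagger f_l$ up to a constant, so $V$ commutes with $H_0$ and

$$F(t)={\rm Tr}\,\rho\,e^{-2igtV}=\prod_k\Big[1-\frac{\sin^22gt}{\cosh^2(\beta\Lambda_k/2)}\Big].\tag{27}$$

The matrix $h^2$ differs by a perturbation of bounded rank from a circulant with eigenvalues $4|J+J'e^{ik}|^2$. For large $N$, a fixed positive fraction of the $\Lambda_k$ therefore lies below $(1+\epsilon)\Delta$. For $|gt|\le\pi/4$ we obtain

$$1-F(t)\ge c\,\min\big(1,\ Ng^2t^2e^{-(1+\epsilon)\beta\Delta}\big),\tag{28}$$

with $c>0$ depending only on $\epsilon$ and $J'/J$. This matches the second term of (10) up to the sign of $\epsilon$. Neither the temperature $\Delta/\ln N$ nor the exponent $\Delta/2T$ can be improved over the family (2).

The pure compass chain also shows that a gap alone gives no such protection. The coherence between $|{\uparrow\uparrow}\rangle$ and $|{\uparrow\downarrow}\rangle$ compares $H_+$ with $H_0$, which are not related by $P$. In the Gibbs state at $\beta\to\infty$, mode $k$ contributes to it the factor

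$$\tfrac12\Big[1+\cos^2\!\alpha_k\,e^{i(\Omega_k-\Lambda_k/2)t}+\sin^2\!\alpha_k\,e^{-i(\Omega_k+\Lambda_k/2)t}\Big],\qquad\tan2\alpha_k=\frac{4g}{\Lambda_k}.$$

At $t=\pi/(\Omega_k-\Lambda_k/2)$ its modulus is at most $\sin^2\alpha_k\le4g^2/\Delta^2$. This coherence is then almost entirely lost, however weak the coupling.

In summary, the long-lived QCs of the gapped critical compass chain follow from a $Z_2$ symmetry that exchanges the two branches of the evolution, combined with a gap for its charges. The rest of the environment may be degenerate, critical, chaotic or thermally populated. For $Ng^2\ll\Delta^2$, entanglement, discord and negativity persist forever when $Ne^{-(1-\epsilon)\Delta/T}\ll1$. At any size they persist up to times of order $\Delta^{-1}e^{(1-\epsilon)\Delta/2T}$.

The constants have not been optimized, and the admissible strength of $H'$ shrinks as $\epsilon\to0$ or $J'\to J$. The lifetime is optimal as a worst case, and particular environments may preserve coherence for longer.
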